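\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.74]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Rem}[The]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Lipschitz stability in anisotropic fractional elasticity]{Lipschitz stability in anisotropic fractional elasticity and applications to the fractional Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

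\begin{abstract}
We show that the density and the whole anisotropic stiffness tensor of a fractional elastic medium are determined, with Lipschitz stability, by finitely many waves that are generated and recorded outside the body. The order $s\in(0,1)$ is arbitrary, and the only geometric hypothesis is that one of the two media being compared is nontrapping. Conjugate points and coinciding wave speeds are allowed, and the media need not be close to each other. For multi-frequency Cauchy data we obtain H\"older stability with any exponent below one. The latter estimate also holds for the simultaneous recovery of the refraction index and the potential in the fractional Helmholtz equation, where Covi, de Hoop and Salo had recovered the potential for a fixed simple index and $s\geq 1/2$. With no geometric hypothesis, we prove that partial data at two frequencies determine the elastic medium. The proofs use no ray transform. They rest on the smooth precursor that a nonlocal equation sends into the body ahead of the wave.
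\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the fractional elastic wave equation
\begin{equation}\label{eq:wave}
\rho(x)\p_t^2u+Eu=0,\qquad Eu:=(\nabla\cdot)^s\big(C^{1/2}(x)C^{1/2}(y)\nabla^su\big),
\end{equation}
and its time harmonic form $(E-\lambda\rho)u=0$. Here $u$ is a vector field on $\R^n$, $n\geq2$, $0<s<1$, $\rho$ is the density and $C$ is the stiffness tensor. The operator $E$ was introduced by Covi, de Hoop and Salo \cite{CdHS1} for isotropic $C$. We use their definition for general $C$.

To write it out, let $\mathbb T$ be the space of real tensors with $M_{ijkl}=M_{jikl}=M_{klij}$, viewed as symmetric linear maps on symmetric matrices. For $M,M'\in\mathbb T$ put
\[
M\circ M':=\tfrac12(MM'+M'M),\qquad \Gamma_M(\theta)_{ik}:=\sum_{j,l}M_{ijkl}\theta_j\theta_l .
\]
If $S:=C^{1/2}$ and $c_{n,s}$ is the constant in the singular integral for $(-\Delta)^s$, then
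\begin{equation}\label{eq:E}
Eu(x)=c_{n,s}\,PV\int_{\R^n}\frac{\Gamma_{S(x)\circ S(y)}(x-y)}{|x-y|^{n+2s+2}}\,(u(x)-u(y))\,dy .
\end{equation}

Fix a bounded open set $\Omega$, with exterior $\Omega_e:=\R^n\setminus\overline\Omega$, and a positive definite $C_0\in\mathbb T$. A \emph{medium} is a smooth pair $(\rho,C)$, with $\rho>0$ and $C$ positive definite, which equals $(1,C_0)$ in $\R^n\setminus\Omega$ and satisfies
\begin{equation}\label{eq:bond}
\Gamma_{S(x)\circ S(y)}(\theta)>0\qquad\text{for all }x,y\in\R^n,\ |\theta|=1 .
\end{equation}
This condition says that the bond between any two points has positive stiffness. It is automatic if $C$ is isotropic, and also if the condition number of $C(x)$ is at most $33$ at every point (see the Appendix). We write $\mathcal M(K,\kappa)$ for the set of media with $C^K$ norm at most $\kappa$ for which $\rho$, $C$ and the matrices in \eqref{eq:bond} are bounded below by $1/\kappa$.

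High frequency waves are governed by the principal symbol of $\rho^{-1}E$, which is the matrix
\begin{equation}\label{eq:p}
p(x,\xi)=\frac{|\xi|^{2s-2}}{\rho(x)}\,g_{C(x)}(\xi),\qquad
g_M(\xi):=\frac{2s\,\Gamma_M(\xi)+|\xi|^2\sum_{j}\Gamma_M(e_j)}{n+2s}.
\end{equation}
Its eigenvalues may cross, so we define rays as follows. A \emph{ray} is an absolutely continuous curve $(x(t),\xi(t))$ such that, for almost every $t$, there is a Hermitian matrix $\Pi\geq0$ of trace one with
\begin{equation}\label{eq:ray}
p\,\Pi=\Pi,\qquad \frac{dx}{dt}=\tr(\Pi\,\p_\xi p),\qquad \frac{d\xi}{dt}=-\tr(\Pi\,\p_xp).
\end{equation}
A medium is \emph{nontrapping} if for every bounded set there is $T>0$ such that no ray has $x(t)$ in that set for all $t\in[0,T]$. Away from crossings, rays are the usual bicharacteristics. For isotropic media the condition says exactly that the Riemannian metrics of the pressure and shear waves are nontrapping. In general it holds, for example, if $x\cdot\nabla(C/\rho)<2s\,C/\rho$.

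The standard route to stability, both for $s=1$ and in the geometrical optics approach of \cite{CdHS2}, is to extract integrals along rays from the data and then to invert a ray transform. This requires a simple geometry or a substitute for it. Our first result shows that for $0<s<1$ the nontrapping condition is enough, even for the recovery of all the coefficients from finitely many waves. Fix $R'>R$ with $\overline\Omega\subset\{|x|<R\}$. Waves are recorded in the shell $\cO:=\{R<|x|<R'\}$ and generated in an open ball $W$ with $\overline W\subset\cO$.

\begin{The}[Finitely many waves]\label{thm:lip}
Let $0<s<1$ and $J=n+n\binom{n+4}{4}$. There are $f_1,\dots,f_J\in C_c^\infty(W;\R^n)$, depending only on $n,s,R,W$, and for each integer $N\geq2$ there are $k,K\in\N$, with the following property. Let $(\rho_1,C_1)$ be a nontrapping medium and let $(\rho_2,C_2)\in\mathcal M(K,\kappa)$ be arbitrary. Let $u_{j,\nu}$ solve \eqref{eq:wave} in $\R^n$ for the medium $(\rho_j,C_j)$, with $u_{j,\nu}(0)=f_\nu$ and $\p_tu_{j,\nu}(0)=0$, and put
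\[
\mathsf d:=\sum_{\nu=1}^J\sum_{l=0}^k\ \sup_{t\geq0}\ (1+t)^{-N}\|\p_t^{2l}(u_{1,\nu}-u_{2,\nu})(t)\|_{H^1(\cO)} .
\]
Then
\[
\|\rho_1-\rho_2\|_{L^2}+\|C_1-C_2\|_{L^2}\leq c\,\mathsf d .
\]
Conversely, $\mathsf d\leq c\,(\|\rho_1-\rho_2\|_{H^{2k+1}}+\|C_1-C_2\|_{H^{2k+1}})$. The constant $c$ depends on the second medium only through $\kappa$.
\end{The}

Some comments on the statement:
\begin{itemize}
\item In three dimensions the theorem recovers $22$ unknown functions, and there is no gauge freedom. No smallness, analyticity or genericity is assumed.
\item The sources do not depend on the media. The ball $W$ may be arbitrarily small, and the shell arbitrarily thin.
\item The converse inequality shows that the data depend continuously on the medium in the norm used to measure them.
\item If the waves are recorded only for $0\leq t\leq T$, the estimate holds with an additional term $cT^{-N}$. Long times are natural here, because the group velocity tends to zero at high frequencies.
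\end{itemize}

Our second result concerns the multi-frequency Cauchy data considered in \cite{CdHS2}. Let $\widetilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$, and let $\mathcal X:=H^s(\R^n)/\widetilde H^s(\Omega)$. If $u\in H^s(\R^n)$ solves $(E_j-\lambda\rho_j)u=0$ in $\Omega$, its Cauchy data are
\[
\mathsf c_j(u):=([u],\mathcal T_ju)\in\mathcal X\times H^{-s}(\R^n),\qquad \mathcal T_ju:=E_ju-\lambda\mathbf 1_\Omega\rho_ju .
\]
We denote the space of all such pairs by $\mathcal C_j^\lambda$. The two spaces are compared by their gap
\[
\delta(\lambda):=\max_{j\neq j'}\ \sup\big\{\operatorname{dist}(\mathsf c,\mathcal C_{j'}^\lambda):\mathsf c\in\mathcal C_j^\lambda,\ \|\mathsf c\|\leq1\big\},
\]
taken in the sum of the two norms. This is at most the distance of \cite{CdHS2}, in which only $[u]$ is normalized.

\begin{The}[Cauchy data]\label{thm:holder}
Let $0<s<1$. There is $\ell>0$ depending only on $s$, and for each $N\in\N$ there is $K\in\N$, such that the following holds. If $(\rho_1,C_1)$ is nontrapping, $(\rho_2,C_2)\in\mathcal M(K,\kappa)$ and $\Lambda\geq\lambda_0\geq1$, then
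\begin{equation}\label{eq:band}
\|\rho_1-\rho_2\|_{L^2}+\|C_1-C_2\|_{L^2}\leq c\Big(\Lambda^{\ell}\sup_{\lambda_0\leq\lambda\leq\Lambda}\delta(\lambda)+\Lambda^{-N}\Big).
\end{equation}
The constant $c$ is independent of $\Lambda$, and depends on the second medium only through $\kappa$. Consequently
\begin{equation}\label{eq:holder}
\|\rho_1-\rho_2\|_{L^2}+\|C_1-C_2\|_{L^2}\leq c\Big[\sup_{\lambda\geq\lambda_0}\delta(\lambda)\Big]^{\frac N{N+\ell}} .
\end{equation}
\end{The}

The method also applies to the fractional Helmholtz equation
\begin{equation}\label{eq:helm}
((-\Delta)^s-\lambda r(x)^{2s}+q(x))u=0\ \text{ in }\Omega,\qquad\lambda=\tau^{2s}.
\end{equation}
In this case $\mathcal T_ju:=(-\Delta)^su+\mathbf 1_\Omega(q_j-\lambda r_j^{2s})u$ and $p=r^{-2s}|\xi|^{2s}$, so that rays are geodesics of the metric $r^2dx^2$.

\begin{The}[Scalar case]\label{thm:scalar}
Let $0<s<1$. Let $r_j>0$ be smooth with $r_j=1$ outside $\Omega$, and let $q_j\in C_c^\infty(\R^n;\R)$ with $q_1=q_2$ outside $\Omega$. Assume that $r_1$ is nontrapping, that $r_2\geq1/\kappa$, and that $\|r_2\|_{C^K}+\|q_2\|_{C^K}\leq\kappa$, where $K=K(n,s,N)$. Then \eqref{eq:band} and \eqref{eq:holder} hold for the equation \eqref{eq:helm}, with $\|r_1-r_2\|_{L^2}+\|q_1-q_2\|_{L^2}$ on the left.
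\end{The}

For comparison, \cite[Theorem 1.3]{CdHS2} assumes that $s\geq1/2$ and that $r_1=r_2$ is simple, and its proof gives an exponent below $1/4$.

Finally, if one asks only for uniqueness, then neither geometry nor high frequencies are needed. If $\lambda$ is not a Dirichlet eigenvalue and $f\in C_c^\infty(\Omega_e;\R^n)$, let $u^\lambda_{j,f}\in f+\widetilde H^s(\Omega)$ be the solution of $(E_j-\lambda\rho_j)u=0$ in $\Omega$.

\begin{The}[Two frequencies]\label{thm:two}
Let $0<s<1$, let $(\rho_j,C_j)$ be any two media, and let $W_1,W_2\subset\Omega_e$ be nonempty open sets. Suppose that for two distinct real values of $\lambda$, which are not Dirichlet eigenvalues of either medium,
\[
E_1u^\lambda_{1,f}=E_2u^\lambda_{2,f}\ \text{ in }W_2\qquad\text{for all }f\in C_c^\infty(W_1;\R^n).
\]
Then $\rho_1=\rho_2$ and $C_1=C_2$.
\end{The}

\subsection{Motivation}

Nonlocal theories of elasticity \cite{Er,Si} describe materials in which forces act at a distance. The scalar equation \eqref{eq:helm} was proposed in \cite{CdHS2} as a model on which to develop high frequency methods for the system \eqref{eq:wave}. The aim was to go beyond the uniqueness theorem of \cite{CdHS1}, which requires isotropy and equal Poisson ratios, and beyond the logarithmic stability given by Runge approximation. Following that route for the elastic system would lead to a lens rigidity problem, in a geometry that for anisotropic media is not Riemannian and may be singular.

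We use instead a feature that has no local counterpart. Put $A=\rho^{-1}E$. The wave with initial displacement $f$ has time derivatives $\p_t^{2k}u(0)=(-A)^kf$. For a local operator and an exterior $f$, these all vanish in $\Omega$. For \eqref{eq:E} they do not: a smooth \emph{precursor} fills the body at once. It does not oscillate in space, so it has no phase that depends on the unknown geometry. When it meets the fine structure of the medium it produces ordinary waves, which leave along rays.

In formulas, $\p_t^{2k}(u_1-u_2)$ solves the wave equation of the first medium with initial value $\pm(A_1^k-A_2^k)f$. For suitable sources, these initial values control about $2sk$ derivatives of the difference of the coefficients. The source term in the same equation involves at most two derivatives of that difference, whatever $k$ is. For large $k$, observability therefore bounds the difference up to a lower order term. That term is removed by the unique continuation property of the fractional Laplacian.

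The argument gives nothing for $s=1$, and its constants are not explicit. We do not prove that the nontrapping hypothesis is necessary; see Remark \ref{rem:weak}.

\subsection{Connection to the literature}

Ghosh, Salo and Uhlmann \cite{GSU} proved uniqueness in the fractional Calder\'on problem, and one measurement is enough by \cite{GRSU}. At a fixed frequency the stability is logarithmic, and this is optimal \cite{RS1,RS2}. The same is true for the potential in a fractional wave equation on a fixed time interval \cite{KLW}. H\"older stability from many frequencies was obtained in \cite{CdHS2}, which is the starting point of this article. Qiu, Xu and Zhao \cite{QXZ} have since proved increasing stability for the potential for all $s\in(0,1)$, in $\R^3$ and with $r\equiv1$. Both papers go through a ray transform.

For fractional elasticity, the results known to us concern uniqueness. Besides \cite{CdHS1}, they include the work of Li \cite{Li} on a model with constant coefficients in the fractional part. Recently Fu and Li \cite{FL} determined a bounded measurable anisotropic tensor from static data, for a different operator of order $2+2s$. For the classical anisotropic elastic wave equation we mention results on piecewise analytic media \cite{dHNZ}, on Finsler travel time data \cite{dHILS}, and on generic boundary determination \cite{ISSW}.

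Several ideas used below come from elsewhere. Differentiating in time to turn an unknown coefficient into an initial value goes back to Bukhgeim and Klibanov \cite{BK}. It was combined with observability and compactness by Puel and Yamamoto \cite{PY}, and by Stefanov and Uhlmann \cite{SU}. Those works prescribe a nonvanishing state inside the body, and they use convexity for uniqueness. Here the interior state is produced from outside, and nonlocal unique continuation replaces convexity. Families of fields whose derivatives span are familiar from hybrid imaging \cite{BMU}. Our resolvent estimate follows Burq's contradiction argument \cite{Bu}. The passage from it to observability is in the spirit of \cite{BZ,Mi}.

\subsection{Organization of the article}

Section \ref{sec:op} describes the operator and constructs the sources. Section \ref{sec:obs} proves an observability estimate for nontrapping media. In Section \ref{sec:prec} we recover the coefficients from the precursor. These results are combined in Section \ref{sec:app}, which contains the proofs of the four theorems. The Appendix verifies some algebraic facts and the examples given above.

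\section{The fractional elasticity operator and the choice of sources}\label{sec:op}

We write $\|\cdot\|_a$ for the norm of $H^a=H^a(\R^n)$, and
\[
H^\infty:=\bigcap_aH^a,\quad D:=-i\nabla,\quad s_0:=\min(1,2s),\quad U:=\{|x|<R\},\quad \cO_\infty:=\{|x|>R'\}.
\]
An operator is \emph{smoothing} if it is bounded from $H^{-a}$ to $H^a$ for all $a$. The class $\Psi^a$ consists of sums of a smoothing operator and an operator with (matrix) symbol in the uniform H\"ormander class $S^a_{1,0}$. The usual rules for compositions, commutators and parametrices apply. A Fourier multiplier whose symbol is homogeneous of degree $2s$ and smooth for $\xi\neq0$ belongs to $\Psi^{2s}$, since its low frequency part is smoothing.

When two media are compared, the first is fixed and the second ranges over $\mathcal M(K,\kappa)$, or over the class in Theorem \ref{thm:scalar}. The constants $c$, $c_\eps$ and those implicit in $\lesssim$ are uniform in the second medium. Each estimate of the calculus involves a finite number of derivatives of the coefficients, and each proof uses finitely many estimates. The integer $K$ is chosen larger than all these numbers.

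\subsection{Structure of the operator}

For $M\in\mathbb T$ let $P_M$ be the multiplier with symbol $|\xi|^{2s-2}g_M(\xi)$, extended by zero to constants. By Lemma \ref{lem:alg}, it is the singular integral \eqref{eq:E} with $M$ in place of $S(x)\circ S(y)$. Fix a basis $(M_\alpha)$ of $\mathbb T$, write $X=\sum X_\alpha M_\alpha$, and put $P_{\alpha\beta}:=P_{M_\alpha\circ M_\beta}$. For smooth tensor fields $X,Y$ that are constant outside $\Omega$, define
\begin{equation}\label{eq:bil}
\cE(X,Y)u:=\sum_{\alpha,\beta}X_\alpha\big(P_{\alpha\beta}(Y_\beta u)-(P_{\alpha\beta}Y_\beta)u\big).
\end{equation}
Here $P_{\alpha\beta}Y_\beta$ is the matrix obtained by applying each entry of $P_{\alpha\beta}$ to the scalar function $Y_\beta$. Since
\[
Y_\beta(y)(u(x)-u(y))=(Y_\beta u)(x)-(Y_\beta u)(y)-(Y_\beta(x)-Y_\beta(y))u(x),
\]
we have $E=\cE(S,S)$. With $Q:=\rho^{-1}S$ and $Z:=\rho^{-1/2}S$ it follows that
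\begin{equation}\label{eq:AH}
A:=\rho^{-1}E=\cE(Q,S),\qquad H:=\rho^{1/2}A\rho^{-1/2}=\sum_{\alpha,\beta}Z_\alpha P_{\alpha\beta}Z_\beta+V .
\end{equation}
In the last sum $Z_\alpha$ and $Z_\beta$ act by multiplication, and $V$ is a real symmetric matrix function with bounded derivatives of all orders.

In the scalar case we put $\rho=r^{2s}$, $E=(-\Delta)^s+q$ and $S=1$. Then $A=Q(-\Delta)^s+V$ and $H=Z(-\Delta)^sZ+V$, with $V=q/\rho$.

In both cases $A\in\Psi^{2s}$ is elliptic, with symbol $p$ modulo $\Psi^{2s-s_0}$. It is self-adjoint in $L^2(\rho\,dx)$, with domain $H^{2s}$, and bounded below. In the elastic case, symmetrizing \eqref{eq:E} and using \eqref{eq:bond} gives
\begin{equation}\label{eq:energy}
(Eu,u)\gtrsim\|(-\Delta)^{s/2}u\|_0^2 .
\end{equation}
By ellipticity, interpolation and duality, $\|\langle A\rangle^{a/2s}u\|_0$ is equivalent to $\|u\|_a$ for each real $a$. Hence every bounded Borel function $\Phi$ satisfies
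\begin{equation}\label{eq:fc}
\|\Phi(A)u\|_a\lesssim\sup|\Phi|\,\|u\|_a .
\end{equation}

A dot denotes the difference between the two media, as in $\dot S=S_1-S_2$. We put $m:=(\dot\rho,\dot S)$ in the elastic case and $m:=(\dot Q,\dot V)$ in the scalar case. Thus $m$ is supported in $\overline\Omega$, and its Sobolev norms are equivalent to those of $(\dot\rho,\dot C)$ or $(\dot r,\dot q)$. For the tensors this follows from $\dot C=S_1\dot S+\dot SS_2$, because $X\mapsto S_1X+XS_2$ is positive definite for the Frobenius product. Define
\begin{equation}\label{eq:B}
B_l:=A_1^l-A_2^l=\sum_{i=0}^{l-1}A_1^{l-1-i}B_1A_2^i .
\end{equation}
In the scalar case $B_1v=\dot Q(-\Delta)^sv+\dot Vv$. In the elastic case
\begin{equation}\label{eq:B1}
B_1v=\cE(\dot Q,S_1)v+\cE(Q_2,\dot S)v,\qquad \dot S=\rho_1\dot Q+\dot\rho\,Q_2 .
\end{equation}
So for $v\in H^\infty$, the function $B_lv$ is obtained by applying an operator in $\Psi^{2sl}$ to $m$. If $\chi$ is smooth, constant near infinity and zero near $\overline\Omega$, then continuity and pseudolocality give
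\begin{equation}\label{eq:Bbound}
\|B_lv\|_a\lesssim\|m\|_{a+2sl}\|v\|_{a'},\qquad \|\chi B_lv\|_0\lesssim\|m\|_0\|v\|_{a'} ,
\end{equation}
where $a'$ depends only on $n,s,a,l$.

\subsection{The sources and their tails}

Let $I:=(-\Delta)^{s-1}$. Since $n\geq 2$, this is convolution with a multiple of $|x|^{2-2s-n}$, and $P_M=I\,g_M(D)$.

\begin{Lem}\label{lem:ucp}
Let $T$ be $I$ or $(-\Delta)^s$. Let $\mathsf K$ be compact, and let $W_0$ be an open ball whose closure does not meet $\mathsf K$.
\begin{enumerate}
\item[(a)] If a distribution $u$ is supported in $\mathsf K$ and $Tu=0$ in $W_0$, then $u=0$.
\item[(b)] Any smooth function can be approximated uniformly on $\mathsf K$, together with its derivatives up to order four, by functions $Tf$ with $f\in C_c^\infty(W_0)$.
\item[(c)] For $a\in\R$ and $\eps>0$, all smooth $u$ supported in $\mathsf K$ satisfy
\[
\|u\|_a\leq\eps\|u\|_{a+1}+c_\eps\|Tu\|_{L^2(W_0)} .
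\]
\end{enumerate}
\end{Lem}

\begin{proof}
By \cite[Theorem 1.2]{GSU}, if $u\in H^a$ for some $a\in\R$ and $u=(-\Delta)^su=0$ in a nonempty open set, then $u=0$. This gives (a), since $-\Delta I=(-\Delta)^s$. If (b) failed, the Hahn--Banach theorem would give a nonzero distribution supported in $\mathsf K$ that annihilates every $Tf$, contradicting (a). If (c) failed, there would be a sequence bounded in $H^{a+1}$ with $\|u\|_a=1$ and $\|Tu\|_{L^2(W_0)}\to0$. A subsequence converges in $H^a$. The kernel of $T$ is smooth off the diagonal, so the limit contradicts (a).
\end{proof}

We now choose the sources. In the elastic case, use (b) to pick $f_\nu\in C_c^\infty(W;\R^n)$, $\nu\leq J-n$, so that the fields $w_\nu:=If_\nu$ are close in $C^4(\overline U)$ to a basis of the polynomial vector fields of degree at most four. Their $4$-jets then form a basis at every point near $\overline U$. Hence, given smooth vector fields $\omega_\sigma$, we can find scalar functions $c_\nu\in C_c^\infty(\R^n)$ with
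\begin{equation}\label{eq:jets}
\sum_\nu c_\nu D^\sigma w_\nu=\omega_\sigma\ \text{ in }U\qquad\text{for all }|\sigma|\leq4 .
\end{equation}
The $c_\nu$ are linear combinations of the components of the $\omega_\sigma$, with fixed smooth coefficients. The last $n$ sources are chosen equal to $e_1,\dots,e_n$ in a smaller ball $W'\subset W$, and we put $w_\nu:=If_\nu$ for these too.

In the scalar case we take $J=n+1$ and $w_\nu:=(-\Delta)^sf_\nu$ close to $1,x_1,\dots,x_n$. Then \eqref{eq:jets} can be solved for $|\sigma|\leq1$, and $w_1\geq1/2$ in $U$.

Next we record how the elastic operator couples $\Omega$ to its exterior. Let $S_0:=C_0^{1/2}$. For a tensor field $X$, define a second order differential operator and its formal adjoint by
\[
\cD_Xu:=\sum_\alpha X_\alpha\,g_{M_\alpha\circ S_0}(D)u,\qquad \cD_X^*u=\sum_\alpha g_{M_\alpha\circ S_0}(D)(X_\alpha u).
\]
Let $G$ be the matrix function with columns $\cD_{\dot S}^*e_i$. It is supported in $\overline\Omega$. Since $S_j=S_0$ and $\rho_j=1$ in $\Omega_e$, formula \eqref{eq:bil} gives
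\begin{align}
Ef&=\cD_SIf&&\text{outside }\supp f,&&\text{if }f\in C_c^\infty(\Omega_e),\label{eq:in}\\
Eu&=I\cD_S^*u&&\text{in }\Omega_e,&&\text{if }u\in H^s,\ \supp u\subset\overline\Omega,\label{eq:out}\\
B_1v&=I\cD_{\dot S}^*v-(IG)v&&\text{in }\Omega_e,&&\text{if }v\in H^\infty.\label{eq:outB}
\end{align}
Combining the first and the last of these, we obtain
\begin{equation}\label{eq:B1f}
B_1f_\nu=\cD_{\dot Q}w_\nu-(IG)f_\nu\ \text{ in }\R^n,\qquad v_\nu:=A_2f_\nu=\cD_{Q_2}w_\nu\ \text{ in }U .
\end{equation}
Every Sobolev norm of $(IG)f_\nu$ is controlled by any Sobolev norm of $G$, because $G$ and $f_\nu$ have disjoint compact supports.

\section{Observability in nontrapping media}\label{sec:obs}

In this section $A=A_1$ belongs to a nontrapping medium, elastic or scalar. Let $L:=\lceil1/(2s)\rceil$. Given $k\in\N$ and $\lambda\geq1$, we use the spectral window
\[
\Phi_\lambda(x):=\Big(\frac{\eta}{x-\lambda-i\eta}\Big)^{k+1},\qquad\eta:=\lambda^{-2L},\qquad x\in\R .
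\]

\begin{Pro}\label{prop:obs}
There is $\lambda_*\geq1$ with the following property. If $b\geq1$ and $k\geq b+L+1$ are integers and $\lambda_1\geq\lambda_*$, then all $v\in L^2$ satisfy
\[
\|v\|_{-2s(b+L)}^2\lesssim\int_{\lambda_1}^\infty\lambda^{-2b}\|\Phi_\lambda(A)v\|_{L^2(\cO_\infty)}^2\,d\lambda+\|v\|_{-2sk}^2 .
\]
\end{Pro}

This is a consequence of the following resolvent type estimate.

\begin{Lem}\label{lem:res}
There is $\lambda_*\geq1$ such that for all $\lambda\geq\lambda_*$ and $u\in H^{2s}$
\begin{equation}\label{eq:res}
\|u\|_0\lesssim\lambda^L\|(A-\lambda)u\|_0+\|u\|_{L^2(\cO_\infty)} .
\end{equation}
\end{Lem}

\begin{proof}[Proof of Proposition \ref{prop:obs}]
Let $\omega(x,\lambda):=1+\lambda^{4L}(x-\lambda)^2$. Then
\[
|\Phi_\lambda(x)|^2=\omega^{-k-1},\qquad\lambda^{2L}|(x-\lambda)\Phi_\lambda(x)|^2\leq\lambda^{-2}\omega^{-k}.
\]
Apply \eqref{eq:res} to $\Phi_\lambda(A)v$, square, and integrate against $\lambda^{-2b}d\lambda$. If $\mathsf e$ is the spectral measure of $v$, we get
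\[
\int K_0\,d\mathsf e\lesssim\int_{\lambda_1}^\infty\lambda^{-2b}\|\Phi_\lambda(A)v\|_{L^2(\cO_\infty)}^2d\lambda+\int K_1\,d\mathsf e,
\]
where
\[
K_0(x):=\int_{\lambda_1}^\infty\lambda^{-2b}\omega^{-k-1}d\lambda,\qquad K_1(x):=\int_{\lambda_1}^\infty\lambda^{-2b-2}\omega^{-k}d\lambda .
\]
For $x\geq\lambda_1$, the interval $x\leq\lambda\leq x+x^{-2L}$ shows that $K_0(x)\gtrsim x^{-2b-2L}$. In $K_1$, the range $|\lambda-x|\leq|x|/2$ contributes $O(\langle x\rangle^{-2b-2L-2})$, and the remaining range contributes $O(\langle x\rangle^{-2k})$, which is no larger. The spectrum below $\lambda_1$ is a bounded set. We thus obtain the stated inequality with $\|v\|^2_{-2s(b+L+1)}$ as the last term. Interpolating between the orders $-2s(b+L)$ and $-2sk$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:res}]
\textbf{Step 1.} \emph{(A semiclassical measure)} Suppose that the lemma is false, and put $h=\lambda^{-1/2s}$. After multiplying by $\rho^{1/2}$ and normalizing, we obtain a sequence $h\to0$ and functions $u=u_h$ with
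\begin{equation}\label{eq:quasi}
\|u\|_0=1,\qquad\|u\|_{L^2(\cO_\infty)}\to0,\qquad\|(h^{2s}H-1)u\|_0=o(h).
\end{equation}
By ellipticity $\||hD|^{2s}u\|_0$ is bounded. So no mass escapes to infinity in $x$ or in $\xi$, and a subsequence has a semiclassical measure of full mass \cite[Section 1]{GMMP}. That is, there is a measure $\mu$ on $\R^{2n}$ with values in the nonnegative Hermitian matrices such that
\[
(\varphi^w(x,hD)u,u)\to\int\tr(\varphi\,d\mu)
\]
for all matrix symbols $\varphi\in C_c^\infty(\R^{2n})$, and $\mu_0:=\tr\mu$ is a probability measure supported in $\{|x|\leq R'\}$. Write $\mu=\Pi\mu_0$, where $\Pi\geq0$ is a Borel matrix function of trace one.

\textbf{Step 2.} \emph{(Localization)} Let $\chi\in C_c^\infty(\{|\xi|<\eps\})$ satisfy $0\leq\chi\leq1$ and $\chi=1$ near $0$. Using \eqref{eq:AH}, write
\[
h^{2s}H=H'+H''+h^{2s}V,\qquad H':=\sum Z_\alpha\,\chi(hD)h^{2s}P_{\alpha\beta}\,Z_\beta .
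\]
The operator $H'$ has norm $O(\eps^{2s})$ on $L^2$. The operator $H''$ is semiclassical, with smooth principal symbol $(1-\chi)p$, and the calculus of \cite[Chapter 4]{Zw} applies to it. We know that $(\varphi^w(h^{2s}H-1)u,u)\to0$. Letting first $h\to0$ and then $\eps\to0$ gives $(p-1)\Pi=0$ almost everywhere with respect to $\mu_0$. In particular, $\supp\mu_0$ is a compact subset of $\{\xi\neq0\}$.

\textbf{Step 3.} \emph{(Propagation)} Let $\varphi\in C_c^\infty(\{\xi\neq0\})$ be real and scalar, and take $\eps$ so small that $|\xi|>2\eps$ on its support. Scalar symbols commute with matrices, so in the operator norm on $L^2$
\[
[H',\varphi^w]=O(h^\infty),\quad[h^{2s}V,\varphi^w]=O(h^{1+2s}),\quad[H'',\varphi^w]=\frac hi\{p,\varphi\}^w+O(h^2).
\]
On the other hand $([h^{2s}H-1,\varphi^w]u,u)=o(h)$, by \eqref{eq:quasi} and the self-adjointness of $H$. Therefore $\int\tr(\{p,\varphi\}\Pi)\,d\mu_0=0$. This means that
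\[
\operatorname{div}(\mathsf Y\mu_0)=0,\qquad\mathsf Y:=\big(\tr(\Pi\,\p_\xi p),-\tr(\Pi\,\p_xp)\big),
\]
where we set $\mathsf Y=0$ off $\supp\mu_0$. The field $\mathsf Y$ is real, bounded and Borel.

We now use the superposition principle \cite[Theorem 8.2.1]{AGS}. For such a field and any $T>0$, it provides a probability measure on the absolutely continuous integral curves $[0,T]\to\R^{2n}$ of $\mathsf Y$ whose marginal at each time is $\mu_0$. By Fubini's theorem, almost every one of these curves satisfies $p\Pi=\Pi$ and $|x|\leq R'$ at almost every time. Such a curve is a ray that stays in $\{|x|\leq R'\}$ for $0\leq t\leq T$. For large $T$ this contradicts the nontrapping hypothesis.
\end{proof}

\begin{Rem}\label{rem:weak}
The geometry is used only in Lemma \ref{lem:res}. The stability theorems hold whenever the first medium satisfies \eqref{eq:res} for some integer $L\geq1$, with $k,K,\ell$ then depending on $L$.
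\end{Rem}

\section{Recovering the coefficients from the precursor}\label{sec:prec}

This section contains two estimates, valid for arbitrary media, elastic or scalar. The first controls $m$, up to a lower order term, by high time derivatives of the precursor.

\begin{Pro}\label{prop:high}
If $2s(k-1)\geq8$, then
\[
\|m\|_5\lesssim\sum_\nu\|B_kf_\nu\|_{8-2s(k-1)}+\|m\|_0 .
\]
\end{Pro}

The second removes lower order terms by means of the exterior quantity
\[
\mathfrak b:=\sum_\nu\sum_{l=1}^3\|B_lf_\nu\|_{L^2(W)} .
\]

\begin{Pro}\label{prop:low}
For every $\eps>0$ one has $\|m\|_2\leq\eps\|m\|_5+c_\eps\mathfrak b$.
\end{Pro}

\subsection{The elastic case}

\begin{proof}[Proof of Proposition \ref{prop:high}]
The unknowns $\dot Q$ and $\dot\rho$ enter with different orders. We therefore put
\[
|m|_a:=\|\dot Q\|_a+\|\dot\rho\|_{a-1},\qquad\mathcal N:=\sum_\nu\|B_kf_\nu\|_{8-2s(k-1)}+|m|_{8-s_0}.
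\]
By \eqref{eq:B1} we have $\|m\|_{a-1}\lesssim|m|_a\lesssim\|m\|_a$. It is enough to prove that $|m|_8\lesssim\mathcal N$, since $|m|_{8-s_0}\leq\eps|m|_8+c_\eps|m|_0$.

\textbf{Step 1.} \emph{(Reduction to $k=2$)} Let $v$ be one of the functions $A_2^if_\nu\in H^\infty$. The map $\dot Q\mapsto\cE(\dot Q,S_1)v$ is a multiplication operator. By \eqref{eq:bil}, the map $\dot S\mapsto\cE(Q_2,\dot S)v$ is built from commutators of scalar multipliers with the components of $v$, so it belongs to $\Psi^{2s-1}$. Together with \eqref{eq:B1f}, this gives
\begin{equation}\label{eq:orders}
\|B_1v\|_a\lesssim|m|_{a+2s},\qquad\|B_1f_\nu\|_a\lesssim|m|_a .
\end{equation}
By \eqref{eq:B},
\[
B_kf_\nu=A_1^{k-2}B_2f_\nu+\sum_{i=2}^{k-1}A_1^{k-1-i}B_1A_2^if_\nu,\qquad B_2f_\nu=A_1B_1f_\nu+B_1v_\nu .
\]
By \eqref{eq:orders}, the norm of the sum in $H^{8-2s(k-1)}$ is $\lesssim|m|_{8-2s}$, and also $\|B_2f_\nu\|_{8-4s}\lesssim|m|_{8-2s}$. The ellipticity of $A_1^{k-2}$ now yields
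\begin{equation}\label{eq:B2}
\|B_2f_\nu\|_{8-2s}\lesssim\mathcal N .
\end{equation}

\textbf{Step 2.} \emph{(The principal part)} Write $\equiv$ for equality up to terms whose $H^{8-2s}$ norm is $\lesssim|m|_{8-s_0}$. Thus we may discard operators in $\Psi^{2s-s_0}$ applied to $\dot Q$, and operators in $\Psi^{2s-2}$ applied to $\dot\rho$. Let $P^{(i)}\in\Psi^{2s-1}$ have the symbol $\rho_2^{-1}\p_{\xi_i}p_2$ for $|\xi|\geq1$. Since $Q_2\circ Q_2=\rho_2^{-2}C_2$, formula \eqref{eq:B1} and the leading term of the commutators give
\[
B_1v_\nu\equiv\cE(Q_2,\dot\rho\,Q_2)v_\nu\equiv\sum_{i=1}^nP^{(i)}(\dot\rho\,D_iv_\nu).
\]
Moreover $A_1B_1f_\nu\equiv A_1\cD_{\dot Q}w_\nu$ by \eqref{eq:B1f}. Scalar functions $c_\nu\in C_c^\infty(\R^n)$ commute with $A_1$ and $P^{(i)}$ up to operators of one order less. Hence
\begin{equation}\label{eq:principal}
\sum_\nu c_\nu B_2f_\nu\equiv A_1\Big(\sum_\nu c_\nu\cD_{\dot Q}w_\nu\Big)+\sum_{i=1}^nP^{(i)}\Big(\dot\rho\sum_\nu c_\nu D_i\cD_{Q_2}w_\nu\Big).
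\end{equation}
By \eqref{eq:B2}, the $H^{8-2s}$ norm of the right-hand side is $\lesssim\mathcal N$.

\textbf{Step 3.} \emph{(The density)} Fix $l\in\{1,\dots,n\}$. The matrix $g_{Q_2\circ S_0}(e_l)$ is positive definite by \eqref{eq:bond}. In \eqref{eq:jets} prescribe
\[
\sum_\nu c_\nu D_l^3w_\nu=g_{Q_2\circ S_0}(e_l)^{-1}e_1,
\]
and let all the other $\omega_\sigma$ vanish. Then $\sum c_\nu\cD_{\dot Q}w_\nu=0$, and $\sum c_\nu D_i\cD_{Q_2}w_\nu=\delta_{il}e_1$ in $U$. So \eqref{eq:principal} gives $\|P^{(l)}(\dot\rho\,e_1)\|_{8-2s}\lesssim\mathcal N$ for each $l$. By Euler's identity, $\sum_lD_lP^{(l)}$ has principal symbol $2s\rho_2^{-1}p_2$, and is therefore elliptic of order $2s$. We conclude that $\|\dot\rho\|_7\lesssim\mathcal N$.

\textbf{Step 4.} \emph{(The tensor)} Fix $l$ and a unit vector $\xi$. Prescribe $\omega_\sigma=\xi^\sigma e_l$ for $|\sigma|=2$, and $\omega_\sigma=0$ otherwise. Then $\sum c_\nu\cD_{\dot Q}w_\nu=g_{\dot Q\circ S_0}(\xi)e_l$. The last sum in \eqref{eq:principal} is controlled by Step 3, and $A_1$ is elliptic. Thus $\|g_{\dot Q\circ S_0}(\xi)\|_8\lesssim\mathcal N$. By Lemma \ref{lem:alg}, the components of $\dot Q$ are fixed linear combinations of the entries of these matrices for finitely many $\xi$. Hence $\|\dot Q\|_8\lesssim\mathcal N$.
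\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
\textbf{Step 1.} \emph{(Unique continuation)} Consider the fourth order differential operator
\[
\mathcal F:=\cD_{S_1}^*\cD_{Q_1}-\cD_{S_2}^*\cD_{Q_2}=\cD_{S_1}^*\cD_{\dot Q}+\cD_{\dot S}^*\cD_{Q_2}.
\]
Its coefficients are supported in $\overline\Omega$, and they involve at most two derivatives of $m$. By \eqref{eq:out}, \eqref{eq:outB} and \eqref{eq:B1f},
\[
B_2f_\nu=I\mathcal Fw_\nu-A_1\big((IG)f_\nu\big)-(IG)v_\nu\quad\text{in }W .
\]
Hence $\|I\mathcal Fw_\nu\|_{L^2(W)}\lesssim\mathfrak b+\|G\|_0$. Using \eqref{eq:B1f} for the last $n$ sources, we also get $\|IG\|_{L^2(W')}\lesssim\mathfrak b$. Since $\|\mathcal Fw_\nu\|_3+\|G\|_1\lesssim\|m\|_5$, Lemma \ref{lem:ucp}(c) gives
\[
\|\mathcal Fw_\nu\|_2\leq\eps\|m\|_5+c_\eps(\mathfrak b+\|G\|_0),\qquad\|G\|_0\leq\eps'\|m\|_5+c_{\eps'}\mathfrak b .
\]
Choosing $\eps'$ after $\eps$, we find that for every $\eps>0$
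\begin{equation}\label{eq:Nprime}
\mathcal N':=\|G\|_0+\sum_\nu\|\mathcal Fw_\nu\|_2\leq\eps\|m\|_5+c_\eps\mathfrak b .
\end{equation}

\textbf{Step 2.} \emph{(A matrix square root)} By \eqref{eq:jets}, every coefficient of $\mathcal F$ has $H^2$ norm $\lesssim\mathcal N'$. Put $d_j(x,\xi):=g_{Z_j(x)\circ S_0}(\xi)$. For $|\xi|=1$ these matrices are uniformly positive definite. The principal symbol of $\mathcal F$ is
\[
d_1^2-d_2^2=d_1\dot d+\dot d\,d_2 .
\]
The map $X\mapsto d_1X+Xd_2$ is uniformly positive definite on matrices, and smooth in $x$. Therefore $\|\dot d(\cdot,\xi)\|_2\lesssim\mathcal N'$. By Lemma \ref{lem:alg}, $\|\dot Z\|_2\lesssim\mathcal N'$.

\textbf{Step 3.} \emph{(The remaining scalar)} Let $\psi:=\rho_1^{1/2}-\rho_2^{1/2}$, so that $\dot S=\rho_1^{1/2}\dot Z+\psi Z_2$. Let $\mathcal L:=\tr d_2(x,D)$. This is a real, scalar, uniformly elliptic operator in nondivergence form, with no lower order terms. By the definition of $G$,
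\[
\tr G=\mathcal L^*\psi+\sum_ie_i\cdot\cD^*_{\rho_1^{1/2}\dot Z}\,e_i,\qquad\text{and so}\qquad\|\mathcal L^*\psi\|_0\lesssim\mathcal N' .
\]
Given a real $\phi\in C^\infty(\overline U)$, solve $\mathcal Lz=\phi$ in $U$ with $z=0$ on $\p U$. The solution exists, and $\|z\|_{L^\infty}\lesssim\|\phi\|_{L^\infty}$ by the maximum principle \cite[Theorems 6.14 and 3.7]{GT}. Since $\psi\in C_c^\infty(U)$,
\[
\Big|\int\psi\phi\,dx\Big|=\Big|\int z\,\mathcal L^*\psi\,dx\Big|\lesssim\mathcal N'\|\phi\|_{L^\infty}.
\]
Thus $\|\psi\|_{L^1}\lesssim\mathcal N'$, and with Step 2 we get $\|m\|_{L^1}\lesssim\mathcal N'$. It remains to combine the interpolation inequality $\|m\|_2\leq\eps\|m\|_5+c_\eps\|m\|_{L^1}$ with \eqref{eq:Nprime}, the latter used with a smaller $\eps$.
\end{proof}

\subsection{The scalar case}

In this subsection $T:=(-\Delta)^s$.

\begin{proof}[Proof of Proposition \ref{prop:high}]
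A change of unknowns reduces the problem to the form treated above. Let $\mathcal P\in\Psi^{-2s}$ be a parametrix of $A_1-V_2$, and let $\chi\in C_c^\infty(U)$ equal $1$ near $\overline\Omega$. Put
\[
z:=\chi\mathcal P\dot V,\qquad\vartheta:=\dot Q+zQ_2,\qquad|m|_a:=\|\vartheta\|_a+\|z\|_{a-1}.
\]
Then $(A_1-V_2)z=\dot V+\mathcal K\dot V$, where $\mathcal K$ is smoothing. In particular $\|m\|_5\lesssim|m|_8+\|m\|_0$, and also $|m|_0\lesssim\|m\|_0$. For $v\in H^\infty$ we have $A_1(zv)=Q_1[T,v]z+vA_1z$, and therefore
\[
B_1v=\widetilde Bv+\big(A_1(zv)-zA_2v\big)-v\,\mathcal K\dot V,\qquad\widetilde Bv:=\vartheta\,Tv-Q_1[T,v]z .
\]
When this is inserted in \eqref{eq:B}, the terms in parentheses telescope to $A_1^k(zf_\nu)-zA_2^kf_\nu$, and $zf_\nu=0$. Hence
\[
\Big\|B_kf_\nu-\sum_{i=0}^{k-1}A_1^{k-1-i}\widetilde BA_2^if_\nu\Big\|_0\lesssim\|m\|_0 .
\]
We have $\widetilde Bf_\nu=\vartheta w_\nu+Q_1f_\nu Tz$, and the last term is smoothing in $z$. So \eqref{eq:orders} holds with $\widetilde B$ in place of $B_1$. Add $\|m\|_0$ to the definition of $\mathcal N$, and recall that $8-2s(k-1)\leq0$. Since $A_2f_\nu=Q_2w_\nu$ in $U$, Steps 1 and 2 of the elastic proof now give
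\[
\Big\|A_1\Big(\vartheta\sum_\nu c_\nu w_\nu\Big)-\sum_iP^{(i)}\Big(z\sum_\nu c_\nu D_i(Q_2w_\nu)\Big)\Big\|_{8-2s}\lesssim\mathcal N,
\]
where $P^{(i)}$ has the symbol $\p_{\xi_i}p_1$ for $|\xi|\geq1$. First choose $\sum c_\nu w_\nu=0$ and $\sum c_\nu D_iw_\nu=\delta_{il}/Q_2$ in $U$. As in Step 3, this gives $\|z\|_7\lesssim\mathcal N$. Then choose $\sum c_\nu w_\nu=1$ in $U$, which gives $\|\vartheta\|_8\lesssim\mathcal N$. Thus $|m|_8\lesssim\mathcal N$, and we conclude by interpolation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
We have $B_1f_1=\dot Qw_1$ and
\[
B_2f_1=A_1(\dot Qw_1)+\dot Q\,TA_2f_1+\dot VQ_2w_1 .
\]
In $W$ one has $B_{l+1}f_1=A_1B_lf_1$, because $B_1v$ is always supported in $\overline\Omega$. It follows that
\[
\|T(\dot Qw_1)\|_{L^2(W)}\leq\mathfrak b,\qquad\|T(\dot VQ_2w_1)\|_{L^2(W)}\lesssim\mathfrak b+\|\dot Q\|_4 .
\]
Since $w_1\geq1/2$ in $U$, Lemma \ref{lem:ucp}(c) yields
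\[
\|\dot V\|_2\leq\eps\|m\|_5+c_\eps(\mathfrak b+\|\dot Q\|_4),\qquad\|\dot Q\|_4\leq\eps'\|m\|_5+c_{\eps'}\mathfrak b .
\]
The result follows by choosing $\eps'$ after $\eps$.
\end{proof}

\section{Applications to inverse problems}\label{sec:app}

We first join the two preceding sections into one estimate, from which all three stability theorems follow. Assume that the first medium is nontrapping. Let $b\geq2L+1$ be an integer, to be chosen later, and put
\[
k:=b+k_0,\qquad k_0:=L+1+\lceil4/s\rceil,
\]
\[
\Theta_\nu(\lambda):=\|\Phi_\lambda(A_1)A_1^kf_\nu-\Phi_\lambda(A_2)A_2^kf_\nu\|_{L^2(\cO_\infty)} .
\]

\begin{Pro}\label{prop:core}
For any fixed $\lambda_1\geq\lambda_*$,
\[
\|m\|_5\lesssim\mathfrak b+\sum_\nu\Big(\int_{\lambda_1}^\infty\lambda^{-2b}\Theta_\nu(\lambda)^2\,d\lambda\Big)^{1/2}.
\]
\end{Pro}

\begin{proof}
With $\zeta=\lambda+i\eta$, the resolvent identity gives
\[
\Phi_\lambda(A_1)-\Phi_\lambda(A_2)=-\eta^{k+1}\sum_{l=1}^{k+1}(A_1-\zeta)^{-l}B_1(A_2-\zeta)^{l-k-2}.
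\]
Apply this to $A_2^kf_\nu\in H^\infty$. By \eqref{eq:fc} and \eqref{eq:Bbound}, the result has $L^2$ norm $\lesssim\eta^{-1}\|m\|_2$. Therefore
\[
\|\Phi_\lambda(A_1)B_kf_\nu\|_{L^2(\cO_\infty)}\lesssim\Theta_\nu(\lambda)+\lambda^{2L}\|m\|_2 .
\]
We also have $\|B_kf_\nu\|_{-2sk}\lesssim\|m\|_0$. Since $b\geq2L+1$, Proposition \ref{prop:obs} yields
\[
\|B_kf_\nu\|_{-2s(b+L)}\lesssim\Big(\int_{\lambda_1}^\infty\lambda^{-2b}\Theta_\nu^2\,d\lambda\Big)^{1/2}+\|m\|_2 .
\]
Our choice of $k$ ensures that $8-2s(k-1)\leq-2s(b+L)$. So Proposition \ref{prop:high} bounds $\|m\|_5$ by the sum over $\nu$ of the right-hand sides. The term $\|m\|_2$ is then absorbed by Proposition \ref{prop:low}.
\end{proof}

To estimate $\Theta_\nu$, we drop the index $\nu$ and introduce the holomorphic functions
\[
F_l(\zeta):=(A_1-\zeta)^{-1}A_1^lf-(A_2-\zeta)^{-1}A_2^lf,\qquad\im\zeta>0 .
\]
They satisfy
\begin{equation}\label{eq:Fk}
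F_k(\zeta)=\zeta^kF_0(\zeta)+\sum_{l=1}^{k-1}\zeta^{k-1-l}B_lf,\qquad\Theta(\lambda)=\frac{\eta^{k+1}}{k!}\|\p_\zeta^kF_k(\lambda+i\eta)\|_{L^2(\cO_\infty)} .
\end{equation}
The polynomial in \eqref{eq:Fk} is annihilated by $\p_\zeta^k$. Cauchy's estimate on the disc $\mathbb D_\lambda:=\{|\zeta-\lambda-i\eta|\leq\eta/2\}$ thus gives the two bounds
\begin{equation}\label{eq:cauchy}
\Theta(\lambda)\lesssim\eta\sup_{\mathbb D_\lambda}\|F_k\|_{L^2(\cO_\infty)},\qquad\Theta(\lambda)\lesssim\eta\lambda^k\sup_{\mathbb D_\lambda}\|F_0\|_{L^2(\cO_\infty)} .
\end{equation}

\subsection{Stability from finitely many waves}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Take $b=(2L+1)(N+1)+1$. We have $A_j\geq0$ by \eqref{eq:energy}, and $u_j(t)=\cos(t\sqrt{A_j})f$. Evaluating the time derivatives at $t=0$ shows that $\mathfrak b\leq\mathsf d$.

\textbf{Step 1.} \emph{(Laplace transform)} Let $\zeta\in\mathbb D_\lambda$, and take the root $\sqrt\zeta$ in the first quadrant. By the spectral theorem,
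\[
F_k(\zeta)=\frac i{\sqrt\zeta}\int_0^\infty e^{it\sqrt\zeta}\,(-\p_t^2)^k(u_1-u_2)\,dt .
\]
Since $\im\sqrt\zeta\gtrsim\lambda^{-2L-1}$, we obtain $\|F_k(\zeta)\|_{H^1(\cO)}\lesssim\lambda^{b-1}\mathsf d$.

\textbf{Step 2.} \emph{(From the shell to infinity)} Let $\chi$ be smooth, with $\chi=0$ near $\overline U$ and $\chi=1$ near $\overline{\cO_\infty}$. We have
\[
(A_1-\zeta)F_k=B_kf-B_1(A_2-\zeta)^{-1}A_2^kf .
\]
By \eqref{eq:fc} and \eqref{eq:Bbound}, this implies
\[
\|\chi(A_1-\zeta)F_k\|_0\lesssim\eta^{-1}\|m\|_2,\qquad\|F_k\|_{-2sk}\lesssim\eta^{-2}\|m\|_2 .
\]
The commutator $[A_1,\chi]$ has order $2s-1<1$. Up to a smoothing operator, its symbol is supported over $\supp\nabla\chi$, which is a compact subset of $\cO$. Hence
\[
\|[A_1,\chi]F_k\|_0\lesssim\|F_k\|_{H^1(\cO)}+\|F_k\|_{-2sk}.
\]
Altogether,
\[
\eta\|\chi F_k\|_0\lesssim\|(A_1-\zeta)(\chi F_k)\|_0\lesssim\lambda^{b-1}\mathsf d+\lambda^{4L}\|m\|_2 .
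\]
As $4L\leq b-1$, the first bound in \eqref{eq:cauchy} gives $\Theta(\lambda)\lesssim\lambda^{b-1}(\mathsf d+\|m\|_2)$. Proposition \ref{prop:core} then yields $\|m\|_5\lesssim\mathsf d+\|m\|_2$. One more use of Proposition \ref{prop:low} gives $\|m\|_5\lesssim\mathsf d$.

\textbf{Step 3.} \emph{(The converse)} By Duhamel's formula,
\[
(-\p_t^2)^l(u_1-u_2)=\cos(t\sqrt{A_1})B_lf-\int_0^t\frac{\sin((t-t')\sqrt{A_1})}{\sqrt{A_1}}B_1\cos(t'\sqrt{A_2})A_2^lf\,dt' .
\]
By \eqref{eq:fc} and \eqref{eq:Bbound}, the $H^1$ norm of this function is $\lesssim(1+t)^2\|m\|_{2k+1}$ for $l\leq k$. Since $N\geq2$, the proof is complete.
\end{proof}

\subsection{Stability from Cauchy data}

\begin{proof}[Proof of Theorems \ref{thm:holder} and \ref{thm:scalar}]
Fix any admissible $R,R',W$. Take
\[
b=\max(2L+1,N+1),\qquad N':=N+k_0+2L+2 .
\]
Since $\|m\|_0\lesssim1$, the estimate \eqref{eq:band} is trivial for bounded $\Lambda$. We may therefore enlarge $\lambda_0$ so that $\lambda_0\geq\max(\lambda_*,N')$, and assume that $\Lambda$ is large compared with $\lambda_0$.

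\textbf{Step 1.} \emph{(An auxiliary absorbing problem)} Let $U_e:=\{|x|>R\}$ and $\mathbf 1:=\mathbf 1_{U_e}$. For $\im\zeta>0$ define operators on $L^2(U_e)$ by
\[
\cR_j(\zeta):=\mathbf 1(A_j-\zeta)^{-1}\mathbf 1,\qquad\cG_j(\zeta):=\mathbf 1(A_j-i\mathbf 1-\zeta)^{-1}\mathbf 1 .
\]
The operator $(1-\mathbf 1)(A_j-i-\zeta)^{-1}$ is compact for $\im\zeta>-1$. By analytic Fredholm theory, $(A_j-i\mathbf 1-\zeta)^{-1}$ extends meromorphically to that half-plane. If $(A_j-i\mathbf 1-\zeta)u=\phi$ and $\im\zeta\geq0$, then pairing with $u$ and taking imaginary parts gives
\begin{equation}\label{eq:imag}
\|\mathbf 1u\|_0^2\leq|(\rho_j\phi,u)| .
\end{equation}
In particular $\|\cG_j(\zeta)\|\leq1$. The resolvent identity shows that $1+i\cG_j$ is the inverse of $1-i\cR_j$, and hence
\begin{equation}\label{eq:mobius}
\cR_1-\cR_2=(1-i\cR_1)(\cG_1-\cG_2)(1-i\cR_2).
\end{equation}

\textbf{Step 2.} \emph{(Real frequencies)} Let $\lambda\geq\lambda_*$ lie outside the discrete set of poles. We claim that
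\begin{equation}\label{eq:real}
\|\cG_1(\lambda)-\cG_2(\lambda)\|\lesssim\lambda^{4L+7}\delta(\lambda).
\end{equation}
Put $\mathsf P_j:=E_j-\lambda\rho_j-i\mathbf 1=\rho_j(A_j-i\mathbf 1-\lambda)$. From \eqref{eq:res} and \eqref{eq:imag} we get $\|u\|_0\lesssim\lambda^{2L}\|\mathsf P_1u\|_0$ for $u\in H^{2s}$. For $u\in H^s$, apply this to
\[
u-(A_1-i)^{-1}\rho_1^{-1}\mathsf P_1u=(A_1-i)^{-1}(\lambda-i+i\mathbf 1)u\in H^{2s}.
\]
The left-hand side gives $\|u\|_0\lesssim\lambda^{2L+1}\|\mathsf P_1u\|_{-s}$. The right-hand side then gives
\begin{equation}\label{eq:P1}
\|u\|_s\lesssim\lambda^{2L+2}\|\mathsf P_1u\|_{-s}.
\end{equation}
We shall also use the elementary bounds $\|u\|_{L^2(\R^n\setminus\Omega)}\leq\|\mathsf c_j(u)\|\lesssim\lambda\|u\|_s$. The first of these holds already with $\|[u]\|_{\mathcal X}$ on its right.

Let $\phi\in L^2(U_e)$ have norm one, and let $\mathsf P_ju_j=\phi$. Then $u_j$ solves the equation of the $j$th medium in $\Omega$. Let $\mathsf c_j$ be its Cauchy data. By \eqref{eq:P1}, $\|\mathsf c_1\|\lesssim\lambda^{2L+3}$. For any $\delta'>\delta(\lambda)$ there is a solution $\tilde u$ for the first medium with $\|\mathsf c_1(\tilde u)-\mathsf c_2\|\leq\delta'\|\mathsf c_2\|$. Now $\mathsf P_j-\mathcal T_j$ is multiplication by a function of size $O(\lambda)$ which vanishes in $\Omega$ and does not depend on $j$. Hence
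\[
\|\mathsf P_1(\tilde u-u_1)\|_{-s}=\|\mathsf P_1\tilde u-\mathsf P_2u_2\|_{-s}\lesssim\lambda\delta'\|\mathsf c_2\| .
\]
Applying \eqref{eq:P1} to $\tilde u-u_1$ and letting $\delta'\to\delta(\lambda)$, we obtain
\[
\|\mathsf c_1-\mathsf c_2\|\leq c\lambda^{2L+4}\delta(\lambda)\|\mathsf c_2\| .
\]
If $c\lambda^{2L+4}\delta(\lambda)\leq1/2$, then $\|\mathsf c_2\|\leq2\|\mathsf c_1\|$, and so $\|\mathbf 1(u_1-u_2)\|_0\lesssim\lambda^{4L+7}\delta(\lambda)$. In the opposite case \eqref{eq:real} follows from $\|\cG_j\|\leq1$.

\textbf{Step 3.} \emph{(Complex frequencies)} Put
\[
\varrho:=\Lambda^{4L+7}\sup_{\lambda_0\leq\lambda\leq\Lambda}\delta(\lambda)+\Lambda^{-N'} .
\]
Let $2\lambda_0\leq\operatorname{Re}\zeta\leq\Lambda/2$ and $0<\im\zeta\leq2$. The harmonic measure $\theta$ of $\R\setminus[\lambda_0,\Lambda]$ at $\zeta$ is at most $1/\lambda_0\leq1/N'$. The function $\cG_1-\cG_2$ is holomorphic and bounded by $2$ in the upper half-plane. By the two constants theorem and \eqref{eq:real},
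\[
\|\cG_1(\zeta)-\cG_2(\zeta)\|\lesssim\varrho^{1-\theta}\leq\Lambda^{N'\theta}\varrho\leq\Lambda\varrho .
\]
Since $f$ is supported in $U_e$, the identity \eqref{eq:mobius} gives
\begin{equation}\label{eq:F0}
\|F_0(\zeta)\|_{L^2(U_e)}\lesssim(\im\zeta)^{-2}\Lambda\varrho .
\end{equation}

\textbf{Step 4.} \emph{(Final estimates)} For $3\lambda_0\leq\lambda\leq\Lambda/3$, the second bound in \eqref{eq:cauchy} and \eqref{eq:F0} give $\Theta(\lambda)\lesssim\lambda^{k+2L}\Lambda\varrho$. For larger $\lambda$ we use $\Theta(\lambda)\lesssim1$. Since $k-b=k_0$,
\begin{equation}\label{eq:Thetaint}
\Big(\int_{3\lambda_0}^\infty\lambda^{-2b}\Theta^2\,d\lambda\Big)^{1/2}\lesssim\Lambda^{k_0+2L+2}\varrho+\Lambda^{1-b}.
\end{equation}
It remains to bound $\mathfrak b$. Let $\zeta=\Lambda x+i$ with $1/4\leq x\leq1/2$. Then $\|F_k(\zeta)\|_0\lesssim1$, so \eqref{eq:Fk} and \eqref{eq:F0} give
\[
\Big\|\sum_{l=1}^{k-1}(x+i/\Lambda)^{-l-1}\Lambda^{-l-1}B_lf\Big\|_{L^2(U_e)}\lesssim\Lambda\varrho+\Lambda^{-k}.
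\]
Use this for $k-1$ fixed distinct values of $x$. The resulting Vandermonde system is uniformly invertible for large $\Lambda$. Hence $\mathfrak b\lesssim\Lambda^5\varrho+\Lambda^{4-k}$, which is dominated by the right-hand side of \eqref{eq:Thetaint}.

Proposition \ref{prop:core} with $\lambda_1=3\lambda_0$ now gives \eqref{eq:band}, with $\ell=k_0+6L+9$. Finally, let $\delta_\infty$ be the supremum in \eqref{eq:holder}. If $\delta_\infty$ is small and positive, take $\Lambda=\delta_\infty^{-1/(N+\ell)}$. If it vanishes, let $\Lambda\to\infty$. Otherwise \eqref{eq:holder} follows from the a priori bound.
\end{proof}

\subsection{Uniqueness from two frequencies}

\begin{proof}[Proof of Theorem \ref{thm:two}]
\textbf{Step 1.} \emph{(An interior identity)} We may shrink $W_1,W_2$ to disjoint balls whose closures lie in $\Omega_e$. Let $\lambda$ be one of the two frequencies, and let $\mathsf G_j^\lambda:H^{-s}(\Omega)\to\widetilde H^s(\Omega)$ be the inverse of $H_j-\lambda$. For $f\in C_c^\infty(W_1)$, formula \eqref{eq:in} shows that $u_{j,f}^\lambda=f-\rho_j^{-1/2}\mathsf G_j^\lambda\cD_{Z_j}If$. By \eqref{eq:in} and \eqref{eq:out},
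\[
E_ju_{j,f}^\lambda=\cD_{S_0}If-I\cD_{Z_j}^*\mathsf G_j^\lambda\cD_{Z_j}If\quad\text{in }W_2 .
\]
Lemma \ref{lem:ucp}(a) implies that $\cD_{Z_j}^*\mathsf G_j^\lambda\cD_{Z_j}w$ is independent of $j$ when $w=If$. By Lemma \ref{lem:ucp}(b), the same holds for every smooth $w$. Writing $v_j^\lambda:=\mathsf G_j^\lambda\cD_{Z_j}w$, we get
\begin{equation}\label{eq:form}
(v_1^\lambda,\cD_{Z_1}w)=(v_2^\lambda,\cD_{Z_2}w)\qquad\text{for all }w\in C_c^\infty(\Omega;\mathbb C^n).
\end{equation}
If $\lambda'$ is the other frequency, then $(v_j^\lambda-v_j^{\lambda'},\cD_{Z_j}w)=(\lambda-\lambda')(v_j^\lambda,v_j^{\lambda'})$. Hence also
\begin{equation}\label{eq:form2}
(v_1^\lambda,v_1^{\lambda'})=(v_2^\lambda,v_2^{\lambda'}).
\end{equation}

\textbf{Step 2.} \emph{(Principal symbols)} Fix $\xi\neq0$ and $\phi\in C_c^\infty(\Omega;\mathbb C^n)$, and take $w=h^2e^{ix\cdot\xi/h}\phi$ with $h\to0$. Below, $p_j$ and $d_j=g_{Z_j\circ S_0}$ are evaluated at $(x,\xi)$. We have $\cD_{Z_j}w=e^{ix\cdot\xi/h}(d_j\phi+O(h))$, where the error is $O(h)$ in $C_c^\infty(\Omega)$. Recall that $\|e^{ix\cdot\xi/h}\phi\|_a=O(h^{-a})$ for every real $a$, and that $H_j-\lambda$ has symbol $p_j$ modulo $\Psi^{2s-s_0}$. It follows that
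\[
\big\|(H_j-\lambda)\big(h^{2s}e^{ix\cdot\xi/h}p_j^{-1}d_j\phi\big)-\cD_{Z_j}w\big\|_{-s}=O(h^{s+s_0}).
\]
Apply $\mathsf G_j^\lambda$. Since $s_0>s$, we obtain
\begin{equation}\label{eq:asym}
\|h^{-2s}v_j^\lambda-e^{ix\cdot\xi/h}p_j^{-1}d_j\phi\|_0\to0 .
\end{equation}
Insert this in \eqref{eq:form} and \eqref{eq:form2}. As $\phi$ is arbitrary, the matrices $X:=d_jp_j^{-1}d_j$ and $X':=d_jp_j^{-2}d_j$ do not depend on $j$ for $x\in\Omega$. Neither does $X(X')^{-1}X=d_j^2$. Positive square roots are unique, so $d_1=d_2$. By Lemma \ref{lem:alg}, $Z_1=Z_2$.

\textbf{Step 3.} \emph{(The density)} Now \eqref{eq:AH} gives $H_2-H_1=V_2-V_1$, and \eqref{eq:form} becomes $((V_2-V_1)v_1^\lambda,v_2^\lambda)=0$. By \eqref{eq:asym}, $V_1=V_2$ in $\Omega$. The operator $E_j$ annihilates constants, so $H_j(\rho_j^{1/2}e_1)=0$. Thus $\psi:=\rho_1^{1/2}-\rho_2^{1/2}$ satisfies $H_1(\psi e_1)=0$ in $\Omega$, and it vanishes outside $\Omega$. Consequently $(H_1(\psi e_1),\psi e_1)=0$, and \eqref{eq:energy} forces $\psi=0$. Hence $\rho_1=\rho_2$ and $C_1=\rho_1Z_1^2=C_2$.
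\end{proof}

\section{Appendix}

We collect here the algebraic facts used above, and then check the examples from the Introduction.

\begin{Lem}\label{lem:alg}
For $M\in\mathbb T$ one has
\[
c_{n,s}\int_{\R^n}\frac{\Gamma_M(z)}{|z|^{n+2s+2}}(1-\cos(z\cdot\xi))\,dz=|\xi|^{2s-2}g_M(\xi).
\]
Moreover, the linear map that sends $X\in\mathbb T$ to the matrix polynomial $g_{X\circ S_0}$ is injective.
\end{Lem}

\begin{proof}
Consider the same integral with $z\otimes z$ in place of $\Gamma_M(z)$. Its trace is $|\xi|^{2s}$. In polar coordinates it is a constant multiple of $\int_{\mathbb S^{n-1}}\theta\otimes\theta\,|\theta\cdot\xi|^{2s}d\theta$, and
\[
\frac{\int_{\mathbb S^{n-1}}|\theta_1|^{2s+2}d\theta}{\int_{\mathbb S^{n-1}}|\theta_1|^{2s}d\theta}=\frac{1+2s}{n+2s}.
\]
By rotation invariance it therefore equals $(n+2s)^{-1}|\xi|^{2s-2}(2s\,\xi\otimes\xi+|\xi|^2\mathrm{Id})$. Contracting with $M$ proves the formula.

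Suppose that $g_M=0$. Since $\sum_jg_M(e_j)=\sum_j\Gamma_M(e_j)$, it follows that $\Gamma_M=0$. So $M_{ijkl}$ is antisymmetric in $j,l$. It is also symmetric in $i,j$, and these two properties force $M=0$. Finally, $X\circ S_0=0$ implies $X=0$, because $S_0$ is positive definite.
\end{proof}

\begin{Lem}
\begin{enumerate}
\item[(a)] Condition \eqref{eq:bond} holds if $C$ is isotropic, or if the condition number of $C(x)$ is at most $33$ for every $x$.
\item[(b)] In an isotropic medium, the rays are the reparametrized geodesics of two conformally Euclidean metrics.
\item[(c)] A medium is nontrapping if $M:=2s\,C/\rho-x\cdot\nabla(C/\rho)$ is positive definite everywhere.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Let $v\neq0$, and let $\epsilon\neq0$ be the symmetric part of $v\otimes\theta$. Then $v\cdot\Gamma_{S(x)\circ S(y)}(\theta)v$ is the Frobenius product of $S(x)\epsilon$ and $S(y)\epsilon$. Isotropic tensors commute, so in the first case this product is positive. In the second case $S(x)$ has condition number $\varkappa\leq\sqrt{33}<3+2\sqrt2$. By the Kantorovich inequality, the angle between $\epsilon$ and $S(x)\epsilon$ has cosine at least $2\sqrt\varkappa/(1+\varkappa)>1/\sqrt2$. The same holds at $y$, so the angle between $S(x)\epsilon$ and $S(y)\epsilon$ is acute.

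(b) Let $\tilde p$ be an eigenvalue of $p$ of locally constant multiplicity, with eigenprojection $\pi$. Then $\pi\,(dp)\,\pi=(d\tilde p)\,\pi$. On $\{\tilde p=1\}$ the matrix in \eqref{eq:ray} satisfies $\Pi=\pi\Pi\pi$, so \eqref{eq:ray} reduces to Hamilton's equations for $\tilde p$. For isotropic $C$, formula \eqref{eq:p} shows that $p$ has two distinct eigenvalues, with eigenspaces $\R\xi$ and $\xi^\perp$. Each of them has the form $r(x)^{-2s}|\xi|^{2s}$.

(c) Along a ray, Euler's identity gives
\[
\frac d{dt}(x\cdot\xi)=\tr\big(\Pi\,(2sp-x\cdot\p_xp)\big)=|\xi|^{2s-2}\tr\big(\Pi\,g_{M(x)}(\xi)\big).
\]
On rays $|\xi|$ is bounded above and below. As long as $x$ stays in a given bounded set, $x\cdot\xi$ is therefore bounded, while its derivative has a positive lower bound. This limits the time that a ray can stay there.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Second edition, Birkh\"auser, 2008.

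\bibitem{BMU} G.~Bal, F.~Monard, and G.~Uhlmann. Reconstruction of a fully anisotropic elasticity tensor from knowledge of displacement fields. \emph{SIAM J. Appl. Math.}, 75:2214--2231, 2015.

\bibitem{BK} A.~L. Bukhgeim and M.~V. Klibanov. Global uniqueness of a class of multidimensional inverse problems. \emph{Soviet Math. Dokl.}, 24:244--247, 1981.

\bibitem{Bu} N.~Burq. Semi-classical estimates for the resolvent in nontrapping geometries. \emph{Int. Math. Res. Not.}, 2002(5):221--241, 2002.

\bibitem{BZ} N.~Burq and M.~Zworski. Geometric control in the presence of a black box. \emph{J. Amer. Math. Soc.}, 17:443--471, 2004.

\bibitem{CdHS1} G.~Covi, M.~de~Hoop, and M.~Salo. Uniqueness in an inverse problem of fractional elasticity. \emph{Proc. R. Soc. A}, 479(2278), 2023. arXiv:2209.15316.

\bibitem{CdHS2} G.~Covi, M.~de~Hoop, and M.~Salo. Geometrical optics for the fractional Helmholtz equation and applications to inverse problems. \emph{Preprint arXiv:2412.14698}, 2024.

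\bibitem{dHILS} M.~V. de~Hoop, J.~Ilmavirta, M.~Lassas, and T.~Saksala. Determination of a compact Finsler manifold from its boundary distance map and an inverse problem in elasticity. arXiv:1901.03902, 2019.

\bibitem{dHNZ} M.~V. de~Hoop, G.~Nakamura, and J.~Zhai. Unique recovery of piecewise analytic density and stiffness tensor from the elastic-wave Dirichlet-to-Neumann map. \emph{SIAM J. Appl. Math.}, 79, 2019. arXiv:1803.01091.

\bibitem{Er} A.~C. Eringen. \emph{Nonlocal continuum field theories}. Springer, 2002.

\bibitem{FL} S.-R. Fu and L.~Li. Inverse problems for fractional elasticity with variable elastic coefficients. \emph{Preprint arXiv:2612.01986}, 2026.

\bibitem{GMMP} P.~G\'erard, P.~A. Markowich, N.~J. Mauser, and F.~Poupaud. Homogenization limits and Wigner transforms. \emph{Comm. Pure Appl. Math.}, 50:323--379, 1997.

\bibitem{GRSU} T.~Ghosh, A.~R\"uland, M.~Salo, and G.~Uhlmann. Uniqueness and reconstruction for the fractional Calder\'on problem with a single measurement. \emph{J. Funct. Anal.}, 279(1), 2020.

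\bibitem{GSU} T.~Ghosh, M.~Salo, and G.~Uhlmann. The Calder\'on problem for the fractional Schr\"odinger equation. \emph{Anal. PDE}, 13(2):455--475, 2020.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic partial differential equations of second order}. Classics in Mathematics, Springer, 2001.

\bibitem{ISSW} J.~Ilmavirta, M.~Salo, H.~Schl\"uter, and D.~Windisch. Boundary determination from the anisotropic elastic Dirichlet-to-Neumann map. \emph{Preprint arXiv:2611.04856}, 2026.

\bibitem{KLW} P.-Z. Kow, Y.-H. Lin, and J.-N. Wang. The Calder\'on problem for the fractional wave equation: uniqueness and optimal stability. \emph{SIAM J. Math. Anal.}, 54(3), 2022.

\bibitem{Li} L.~Li. On inverse problems arising in fractional elasticity. \emph{J. Spectr. Theory}, 12:1383--1404, 2022.

\bibitem{Mi} L.~Miller. Controllability cost of conservative systems: resolvent condition and transmutation. \emph{J. Funct. Anal.}, 218:425--444, 2005.

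\bibitem{PY} J.-P. Puel and M.~Yamamoto. On a global estimate in a linear inverse hyperbolic problem. \emph{Inverse Problems}, 12:995--1002, 1996.

\bibitem{QXZ} D.~Qiu, X.~Xu, and Y.~Zhao. Increasing stability for the inverse potential problem of the fractional Helmholtz equation. \emph{Preprint arXiv:2611.04749}, 2026.

\bibitem{RS2} A.~R\"uland and M.~Salo. Exponential instability in the fractional Calder\'on problem. \emph{Inverse Problems}, 34(4):045003, 2018.

\bibitem{RS1} A.~R\"uland and M.~Salo. The fractional Calder\'on problem: low regularity and stability. \emph{Nonlinear Anal.}, 193, 2020.

\bibitem{Si} S.~A. Silling. Reformulation of elasticity theory for discontinuities and long-range forces. \emph{J. Mech. Phys. Solids}, 48:175--209, 2000.

\bibitem{SU} P.~Stefanov and G.~Uhlmann. Recovery of a source term or a speed with one measurement and applications. \emph{Trans. Amer. Math. Soc.}, 365:5737--5758, 2013.

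\bibitem{Zw} M.~Zworski. \emph{Semiclassical analysis}. Graduate Studies in Mathematics 138, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
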